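\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{hypothesis}[thm]{Hypothesis}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\cl}{\mathbf{cl}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Lin}{\mathbf{Lin}}
\newcommand{\seq}[1]{\langle #1 \rangle}

\title{Categoricity and bases in $\mu$-abstract elementary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that Shelah's eventual categoricity conjecture, formulated with internal sizes, holds for every $\mu$-abstract elementary class that admits intersections and has directed colimits. The colimits need not be unions. The theorem therefore applies to metric abstract elementary classes admitting intersections, with size measured by density character. The threshold is explicit, the categoricity cardinal may be any cardinal above it, and no amalgamation, tameness or compactness is assumed. The transfer comes from a structure theorem: every sufficiently large model has a basis, and every bijection between bases extends to an isomorphism.
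\end{abstract}

\maketitle

\section{Introduction}

Shelah's eventual categoricity conjecture extends Morley's theorem \cite{morley} to abstract elementary classes (AECs): categoricity in one sufficiently large cardinal should imply categoricity in all of them. Many natural classes are not AECs, since a union of complete structures need not be complete. They do fit into the framework of $\mu$-AECs, which are essentially the accessible categories whose morphisms are monomorphisms \cite{muaec}. Lieberman, Rosick\'y and Vasey \cite{internal} argued that models in this framework should be measured by their category-theoretic \emph{internal size}. They observed that Hilbert spaces refute the conjecture for cardinalities, and asked:

\begin{question}[{\cite[1.2]{internal}}]\label{main-q}
For a $\mu$-AEC, does categoricity in one high-enough internal size imply categoricity in all high-enough internal sizes?
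\end{question}

They point out that the question is open already for metric AECs, where internal size is density character \cite[6.4]{internal}. They also single out the $\mu$-AECs \emph{admitting intersections}, in which every subset of a model generates a least submodel and internal size is the least number of generators. We answer Question \ref{main-q} positively for all such classes that have directed colimits.

\begin{thm}\label{main-thm}
Let $\K$ be a $\mu$-AEC which admits intersections and has directed colimits. Let $\theta$ be the supremum of the first $\omega$ fixed points of the beth function above $\LS(\K)$, and let $\theta^\dagger$ be the next fixed point. If $\K$ is categorical in some internal size $\lambda \ge \theta^\dagger$, then:
\begin{enumerate}
\item $\K$ is categorical in every internal size $\lambda' \ge \theta^\dagger$.
\item Every model of internal size $\lambda' \ge \theta^\dagger$ is generated by a \emph{basis} (Definition \ref{basis-def}) of cardinality $\lambda'$. Every bijection between bases of two models extends to an isomorphism.
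\item The models of internal size at least $\theta^\dagger$ have amalgamation, and none of them is maximal.
\end{enumerate}
\end{thm}

This is a theorem of ZFC, and $\lambda$ may be singular of any cofinality. Part (2) says that the example of Hilbert spaces is typical: a large model is determined by the size of a basis, and that size is its internal size. In category-theoretic terms, the theorem covers the accessible categories with wide pullbacks and directed colimits whose morphisms are monomorphisms (Corollary \ref{categ-cor}).

Let us compare this with earlier work. For AECs, Vasey proved the conjecture for classes admitting intersections from large cardinals \cite{univ1}, and for universal classes in ZFC \cite{univ2}. Hyttinen and Kangas \cite{hk} described the large models of categorical universal classes. Shelah and Vasey \cite{multidim} obtained the conjecture for all AECs from a proper class of strongly compact cardinals, and a recent preprint of OpenAI \cite{openai} gives a proof for all AECs in ZFC. The new content of Theorem \ref{main-thm} thus lies mainly in the case $\mu > \aleph_0$. That case cannot be turned into the case of AECs by changing the underlying sets. For instance, the category of Hilbert spaces and isometries has no faithful functor to sets that preserves directed colimits \cite{notconcrete}.

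For metric structures, Morley's theorem was proved by Ben Yaacov \cite{by} and by Shelah and Usvyatsov \cite{shus} under compactness assumptions, and by Hirvonen and Hyttinen \cite{hh} for homogeneous classes. Beke and Rosick\'y \cite{br} placed the conjecture in the setting of accessible categories with directed colimits. Preprints of Esp\'indola \cite{esp1, esp2} announce a transfer theorem in that setting under the singular cardinal hypothesis. We use no hypothesis on cardinal arithmetic, and none of the transfer theorems just cited.

The proof is organized around Ehrenfeucht--Mostowski functors, as in \cite[\S3.4]{mp} and \cite{lr-class}. Intersections allow us to use functors whose values are generated by the indiscernibles themselves, without Skolem functions. In Section \ref{gluing-sec} we prove a gluing theorem for such functors. Its induction on finite subsets and its conjugation step come from the theory of quasiminimal classes \cite{zilber, bhhkk}. The extension property that is an axiom there is replaced by an application of Morley's method to automorphisms.

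In Section \ref{ec-sec} we show that all large models are existentially closed for infinite tuples. For AECs, results of this kind appear in \cite[Chapter IV]{shelah-book}, where categoricity cardinals of small cofinality are a known difficulty \cite{bv}. We handle all $\lambda$ by iterating functors instead of models. Section \ref{types-sec} develops a notion of free extension, a variant of the coheirs of \cite{makkai-shelah}. In Section \ref{bases-sec} we show that no two nonalgebraic types are orthogonal, and use this to build bases. Section \ref{examples-sec} contains consequences and examples.

Both hypotheses on $\K$ are used throughout. In particular, we do not settle Question \ref{main-q} for metric AECs without intersections. The reader is assumed to know the definition of a $\mu$-AEC and of internal size, for which see \cite[\S3--4]{internal}.

\section{Preliminaries}\label{prelim-sec}

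\begin{defin}
For an infinite cardinal $\chi$, let $h(\chi) := \beth_{(2^\chi)^+}$, and let $\chi^\dagger$ be the least $\kappa > \chi$ such that $\beth_\kappa = \kappa$.
\end{defin}

A fixed point of the beth function is a strong limit and is closed under $h$. Each $\chi^\dagger$ has cofinality $\omega$. We need three classical facts. The first is the iterated use of the Erd\H{o}s--Rado theorem from Morley's omitting types theorem, and the second is the $\Delta$-system lemma.

\begin{fact}\label{set-fact}
Let $\chi$ and $\nu$ be infinite cardinals.
\begin{enumerate}
\item\label{morley} Color the finite subsets of a set of cardinality at least $h(\chi)$ with at most $2^\chi$ colors. There are colors $\seq{c_k : k < \omega}$ such that, for every $n < \omega$, some infinite set has all of its $k$-element subsets colored $c_k$, for all $k \le n$.
\item\label{delta} If $\nu^\chi = \nu$, then among any $\nu^+$ sets of cardinality at most $\chi$ there are $\nu^+$ that form a $\Delta$-system.
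\item\label{dense} There are a linear order $Q$ of cardinality $\nu^+$ and $Q_0 \subseteq Q$ of cardinality at most $\nu$ such that for all $q < q'$ in $Q$ there is $r \in Q_0$ with $q \le r < q'$.
\end{enumerate}
\end{fact}

A $\mu$-AEC $\K$ \emph{admits intersections} if for every $M \in \K$ and $A \subseteq M$, the intersection $\cl(A)$ of all $N \lea M$ containing $A$ satisfies $\cl(A) \lea M$. It \emph{has directed colimits} if its category of models and $\K$-embeddings does. Below, ``model'', ``submodel'' and ``embedding'' always refer to $\K$, $\lea$ and $\K$-embeddings.

\begin{hypothesis}
Until Section \ref{examples-sec}, $\K$ is a $\mu$-AEC which admits intersections and has directed colimits, and $\theta := \sup \{\LS(\K)^\dagger, \LS(\K)^{\dagger\dagger}, \ldots\}$.
\end{hypothesis}

\begin{defin}
A cardinal $\chi$ is \emph{suitable} if $\chi = \chi^{<\mu} \ge \LS(\K)$. A cardinal, set or tuple is \emph{small} if it has size less than $\theta$. We write $|M|$ for the cardinality of a model $M$, and $\|M\|$ for the least cardinality of a set $A$ with $\cl(A) = M$.
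\end{defin}

If $\chi$ is small, so is $\chi^\dagger$. All fixed points of the beth function in $(\LS(\K), \theta]$ have cofinality $\omega$. The first three items below are immediate from the definitions and will be used without comment. The last is \cite[4.10, 5.7]{internal}.

\begin{fact}\label{cl-fact} \
\begin{enumerate}
\item If $f$ is an embedding, then $f[\cl(A)] = \cl(f[A])$.
\item $\cl(A)$ is the union of the sets $\cl(A_0)$, for $A_0 \subseteq A$ with $|A_0| < \mu$.
\item If $\chi$ is suitable and $|A| \le \chi$, then $|\cl(A)| \le \chi$. There are at most $2^\chi$ models whose universe is a subset of $\chi$.
\item For $\lambda > \LS(\K)$, $M$ has internal size $\lambda$ if and only if $\|M\| = \lambda$.
\end{enumerate}
\end{fact}

\begin{lem}\label{colim-lem}
The colimit of a directed system $\seq{M_i : i \in I}$ of submodels of a model is $\cl(\bigcup_{i \in I} M_i)$.
\end{lem}
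\begin{proof}
The colimit has a canonical embedding into $\cl(\bigcup_i M_i)$. The image is a submodel containing each $M_i$, so the embedding is onto.
\end{proof}

\begin{defin}
For possibly infinite tuples $a$ and $b$, possibly from different models, we write $a \equiv b$ if there is an isomorphism $\cl(a) \cong \cl(b)$ taking $a$ to $b$. If $A$ is a subset of a common submodel, we write $a \equiv_A b$ if there is an isomorphism $\cl(A a) \cong \cl(A b)$ fixing $A$ pointwise and taking $a$ to $b$. We then say that $a$ and $b$ have the same \emph{type} over $A$.
\end{defin}

The witnessing isomorphism need not be unique. Thus a union of a chain of type-preserving maps need not obviously preserve types. Section \ref{gluing-sec} deals with this problem.

\section{Blueprints}\label{blueprint-sec}

Let $\Lin$ be the category of linear orders and order embeddings. We write $I + J$ for the ordered sum, and $I \times L$ for the ordered sum of $I$ copies of $L$. A functor from finite linear orders to $\K$ extends to $\Lin$ by taking colimits over finite suborders, and the extension preserves directed colimits. Natural transformations extend in the same way.

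\begin{defin}
A \emph{blueprint} is a functor $F : \Lin \to \K$ preserving directed colimits, together with a tuple $e$ from $F(1)$, subject to the following conditions. For $i \in I$, let $e_i$ be the image of $e$ in $F(I)$ under the map $1 \to I$ with value $i$. We require that:
\begin{enumerate}
\item $F(I) = \cl(\bigcup_{i \in I} e_i)$ whenever $I \neq \emptyset$.
\item $e_i \neq e_j$ for $i \neq j$.
\end{enumerate}
The $e_i$ are the \emph{generators}. The \emph{size} of $F$ is the least suitable cardinal that is at least the cardinality of the length of $e$, and $F$ is \emph{small} if its size is.
\end{defin}

For $J \subseteq I$ we regard $F(J)$ as a submodel of $F(I)$. A \emph{support} of $A \subseteq F(I)$ is a nonempty $V \subseteq I$ with $A \subseteq F(V)$. If $I \neq \emptyset$, there is one of cardinality at most $|A| + \mu$. If $a$ is a tuple from $F(J)$ and an isomorphism $J \cong J'$ is understood, the corresponding tuple of $F(J')$ is called the \emph{copy} of $a$.

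\begin{remark}\label{derived}
We will obtain new blueprints in three ways. Let $F$ be a blueprint and let $R$ and $L \neq \emptyset$ be linear orders.
\begin{enumerate}
\item $I \mapsto F(R + I \times L)$ is a blueprint. Its distinguished tuple lists the generators of $F(R + L)$.
\item\label{derived-2} Let $a$ be a tuple from $F(R + L)$, and let $a_i$ be its copy in $F(R + \{i\} \times L)$. If the $a_i$ are distinct, then $I \mapsto \cl(\bigcup_{i \in I} a_i) \lea F(R + I \times L)$ is a blueprint. We call it the blueprint \emph{generated by $a$}.
\item The pointwise colimit of a chain of blueprints and natural transformations is a blueprint. Its distinguished tuple lists the images of the distinguished tuples in the chain.
\end{enumerate}
\end{remark}

\begin{lem}\label{extraction}
Let $\chi$ be suitable and let $U$ be a linear order with $|U| \ge h(\chi)$.
\begin{enumerate}
\item\label{extr-1} Let $\seq{a_i : i \in U}$ be distinct tuples from one model, all of the same length, at most $\chi$. There is a blueprint of size at most $\chi$ such that $e \equiv a_i$ for some $i$.
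\item\label{extr-2} Let $F, G : \Lin \to \K$ preserve directed colimits and take finite orders to models of cardinality at most $\chi$. Let $f : F(U) \to G(U)$ be an embedding with $f[F(s)] \subseteq G(s)$ for all finite $s \subseteq U$. There is a natural transformation $F \to G$ whose component at each $n < \omega$ is a copy of $f : F(s) \to G(s)$, for some $n$-element $s \subseteq U$.
\end{enumerate}
\end{lem}
\begin{proof} \
\begin{enumerate}
\item For finite $s \subseteq U$, let $M_s := \cl(\bigcup_{i \in s} a_i)$ and fix an injection of $M_s$ into $\chi$. Identify $s$ with $|s|$ in increasing order. Using these identifications, color $s$ by the structure $M_s$, the tuples $a_i$ for $i \in s$, and the inclusions $M_t \to M_s$ for $t \subseteq s$. Apply Fact \ref{set-fact}(\ref{morley}). The color $c_n$ specifies a model $F(n)$, its generators, and a map $F(k) \to F(n)$ for each order embedding $k \to n$. Functoriality can be checked inside a single homogeneous set.
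\item Argue in the same way, coloring $s$ by the map $f : F(s) \to G(s)$ transported to $|s|$. \qedhere
\end{enumerate}
\end{proof}

\begin{lem}\label{size-lem}
If $F$ is a blueprint and $|I|$ exceeds the size of $F$, then $\|F(I)\| = |I|$.
\end{lem}
\begin{proof}
Clearly $\|F(I)\| \le |I|$. If the inequality is strict, then $F(I) = F(V)$ for some $V \subsetneq I$. Pick $i \in I \setminus V$, and let $I'$ be $I$ with $i$ doubled. The two resulting maps $I \to I'$ agree on $V$, so they induce the same map on $F(I)$. Thus two generators of $F(I')$ coincide, a contradiction.
\end{proof}

\begin{hypothesis}\label{cat-hyp}
Until Section \ref{examples-sec}, $\K$ is categorical in internal size $\lambda \ge \theta^\dagger$, and $S$ is the model of internal size $\lambda$. By Lemma \ref{extraction}(\ref{extr-1}), we may fix a blueprint $E$ of size $\LS(\K)$ whose generators are single elements.
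\end{hypothesis}

By Lemma \ref{size-lem}, $F(I) \cong S$ whenever $|I| = \lambda$ and $F$ is a blueprint of size less than $\lambda$. Categoricity will be used only through this observation.

\begin{lem}\label{embed-lem}
If $\chi < \lambda$ is suitable, $|M| \ge h(\chi)$, and $A \subseteq M$ has cardinality at most $\chi$, then $\cl(A)$ embeds into $S$.
\end{lem}
\begin{proof}
Apply Lemma \ref{extraction}(\ref{extr-1}) to the tuples consisting of a fixed enumeration of $A$ and one varying element of $M$. Then $\cl(A)$ embeds into $F(1)$, and hence into $F(\lambda) \cong S$.
\end{proof}

The next lemma is a form of the failure of the order property. It is proved by the usual count of cuts.

\begin{lem}\label{one-move}
Let $F$ be a small blueprint, let $J \subseteq I$ be small, and let $i, i' \in I \setminus J$. Then $e_i \equiv_{F(J)} e_{i'}$.
\end{lem}
\begin{proof}
Suppose not, with $i < i'$. Write $J = J_0 + J_1 + J_2$, where $J_1$ is the part between $i$ and $i'$. Let $\chi$ be a small suitable cardinal bounding $|J|$ and the size of $F$. Let $\nu := 2^\chi$, and take $Q$ and $Q_0$ as in Fact \ref{set-fact}(\ref{dense}).

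Work in $F(J_0 + Q \times (1 + J_1) + J_2 + \lambda)$. Let $x_q$ be the generator at the first point of the $q$th block. Let $d_q$ be the copy, in $F(J_0 + \{q\} \times J_1 + J_2)$, of a fixed enumeration $d$ of $F(J)$. Then $x_q d_r \equiv e_i d$ if $q \le r$, and $x_q d_r \equiv e_{i'} d$ if $q > r$. So the $x_q$ realize $\nu^+$ types over the set $\bigcup_{r \in Q_0} d_r$, which has cardinality at most $\nu$.

This model is isomorphic to $F(\lambda)$. In $F(\lambda)$, a set of cardinality at most $\nu$ has a support $U$ with $|U| \le \nu$, and a tuple of length at most $\chi$ has a support $V$ with $|V| \le \chi$. The type of the tuple over $F(U)$ is determined by the order type $\gamma$ of $V$, the copy of the tuple in $F(\gamma)$, and the position of each element of $V$ relative to $U$. As $U$ is well-ordered, there are at most $\nu^\chi = \nu$ possibilities. This is a contradiction.
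\end{proof}

From now on, all index orders are well-orders.

\section{Gluing embeddings}\label{gluing-sec}

The following theorem says that the type of a family of generators is determined by its small subfamilies, and that compatible witnesses can be combined. The conjugation in Claim 3 is the device of \cite{bhhkk}.

\begin{thm}\label{gluing}
Let $F$ be a blueprint, and let $\kappa \le \theta$ be a fixed point of the beth function greater than the size of $F$. Let $I$ be a well-order, let $B \subseteq I$ have order type $\kappa$, and let $B_\alpha$ consist of the first $\alpha$ elements of $B$. Let $\seq{a_i : i \in I}$ be tuples from a model $M$ such that
$$
\seq{e_i : i \in B_\alpha \cup s} \equiv \seq{a_i : i \in B_\alpha \cup s}
$$
for all $\alpha < \kappa$ and all finite $s \subseteq I \setminus B$. Then there is an embedding $g : F(I) \to M$ with $g(e_i) = a_i$ for all $i \in I$.

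Moreover, let $\mathcal{S}$ be a family of finite subsets of $I \setminus B$, closed under subsets. Suppose given embeddings $g_s : F(B \cup s) \to M$ for $s \in \mathcal{S}$, each sending $e_i$ to $a_i$, with $g_t \subseteq g_s$ for $t \subseteq s$. Then $g$ can be chosen to extend all of them.
\end{thm}
\begin{proof}
We define $g_s$ for the remaining finite $s \subseteq I \setminus B$ by induction on $|s|$, preserving these conditions, and then take $g$ to be the colimit. So fix $s$, and assume that $g_t$ is defined for all $t \subsetneq s$.

Let $\mathcal{T}$ be a family of proper subsets of $s$, closed under subsets, and let $0 < \alpha \le \kappa$. A \emph{$\mathcal{T}$-solution at level $\alpha$} is an embedding $F(B_\alpha \cup s) \to M$ that sends each $e_i$ to $a_i$ and agrees with $g_t$ on $F(B_\alpha \cup t)$ for all $t \in \mathcal{T}$. An automorphism of $F(B_\alpha \cup s)$ is \emph{admissible} if it fixes each generator and is the identity on $F(B_\alpha \cup t)$ for all $t \in \mathcal{T}$. Two solutions at the same level have the same image, so they differ by an admissible automorphism. Solutions and admissible automorphisms restrict to lower levels.

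\medskip
\underline{Claim 1}: For every sufficiently large $\alpha < \kappa$ there is $\beta \in (\alpha, \kappa)$ with the following property. If an admissible automorphism at level $\alpha$ extends to one at level $\beta$, then it extends to one at every level $\gamma \in (\alpha, \kappa)$.

\underline{Proof of Claim 1}: Let $\alpha > 0$ be so large that no element of $s$ lies between two elements of $B \setminus B_\alpha$. For a linear order $J$, let $F'(J)$ be the value of $F$ on the order obtained from $B_\alpha \cup s$ by inserting $J$ at the position of $B \setminus B_\alpha$. Let $\chi < \kappa$ be a suitable cardinal bounding $|\alpha|$ and the size of $F$, and let $\beta := \alpha + h(\chi)$.

Let $\tau$ be admissible at level $\beta$. Since $\tau$ fixes the generators, it maps $F'(u)$ onto itself for each finite $u \subseteq B_\beta \setminus B_\alpha$. Lemma \ref{extraction}(\ref{extr-2}) gives a natural transformation $\eta : F' \to F'$ whose components at finite orders are copies of restrictions of $\tau$. In particular, $\eta_\emptyset$ is the restriction of $\tau$ to level $\alpha$. The component of $\eta$ at $B_\gamma \setminus B_\alpha$ is a colimit of automorphisms which fix the generators and the submodels $F(B_\alpha \cup u \cup t)$, $t \in \mathcal{T}$, pointwise. It is therefore an admissible automorphism at level $\gamma$, and it extends $\eta_\emptyset$.

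\medskip
\underline{Claim 2}: If there are $\mathcal{T}$-solutions at all levels below $\kappa$, then there is one at level $\kappa$.

\underline{Proof of Claim 2}: Choose $\seq{\alpha_k : k < \omega}$ cofinal in $\kappa$, with $\alpha_{k+1}$ at least the $\beta$ given by Claim 1 for $\alpha_k$. Call a solution at level $\alpha_k$ \emph{good} if it extends to a solution at level $\alpha_{k+1}$. There is a good solution at level $\alpha_0$.

Let $f$ be good at level $\alpha_k$, as witnessed by $f'$, and let $f''$ be any solution at level $\alpha_{k+2}$. Then $(f'')^{-1} f'$ is admissible at level $\alpha_{k+1}$. By Claim 1, its restriction to level $\alpha_k$ extends to an admissible $\tau$ at level $\alpha_{k+2}$. Now $f'' \tau$ is a solution extending $f$, and its restriction to level $\alpha_{k+1}$ is good. In this way we get an increasing chain of solutions. Its colimit is a solution at level $\kappa$.

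\medskip
\underline{Claim 3}: Let $t \subsetneq s$ be such that $t \notin \mathcal{T}$ but all proper subsets of $t$ are in $\mathcal{T}$. If there is a $\mathcal{T}$-solution $f$ at level $\kappa$, then there is a $(\mathcal{T} \cup \{t\})$-solution at every level $\alpha < \kappa$.

\underline{Proof of Claim 3}: The map $\sigma := f^{-1} g_t$ is an automorphism of $F(B \cup t)$. It fixes the generators, and it is the identity on $F(B \cup t')$ for each $t' \subsetneq t$. Applying Lemma \ref{one-move} once for each element of $s \setminus t$, we get an embedding
$$
\pi : F(B_\alpha \cup s) \to F(B \cup t)
$$
which is the identity on $F(B_\alpha \cup t)$ and sends the generators indexed by $s \setminus t$ to generators indexed by $B \setminus B_\alpha$. The image of $\pi$ is the closure of a set of generators, so $\sigma$ maps it onto itself. Hence $\sigma' := \pi^{-1} \sigma \pi$ is an automorphism of $F(B_\alpha \cup s)$. It fixes the generators and agrees with $\sigma$ on $F(B_\alpha \cup t)$.

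If $t' \in \mathcal{T}$, then $t' \cap t \subsetneq t$, and $\pi$ maps $F(B_\alpha \cup t')$ into $F(B \cup (t' \cap t))$. So $\sigma'$ is the identity on $F(B_\alpha \cup t')$. Thus $f \sigma'$ is the required solution.

\medskip
By hypothesis there are $\emptyset$-solutions at all levels below $\kappa$. Add the proper subsets of $s$ to $\mathcal{T}$ one at a time, in order of size, using Claims 2 and 3 alternately. The final solution at level $\kappa$ is $g_s$.
\end{proof}

In particular, the order of the indices does not matter.

\begin{cor}\label{hom-cor}
Let $F$ be a blueprint of size $\chi < \theta$. Let $R$ be a common suborder of well-orders $I$ and $I'$, and let $\pi : I \to I'$ be an injection, not necessarily monotone, which is the identity on $R$. For $R \subseteq J \subseteq I$, say that an embedding $F(J) \to F(I')$ \emph{follows $\pi$} if it is the identity on $F(R)$ and sends each $e_i$ to $e_{\pi(i)}$.
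\begin{enumerate}
\item\label{hom-1} Some embedding $F(I) \to F(I')$ follows $\pi$. If $\pi$ is a bijection, it is an isomorphism.
\item\label{hom-2} Suppose that $|R| \ge \chi^\dagger$ and that $I \setminus R$ is partitioned into sets $I_u$. Then any family of embeddings $F(R \cup I_u) \to F(I')$ following $\pi$ has a common extension to $F(I)$.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose first that $|R| \ge \chi^\dagger$, and choose $B \subseteq R$ of order type $\chi^\dagger$. The family $a_i := e_{\pi(i)}$ satisfies the hypothesis of Theorem \ref{gluing}. To see this, amalgamate the orders $B_\alpha \cup s$ and $B_\alpha \cup \pi[s]$ disjointly over $B_\alpha$, and apply Lemma \ref{one-move} once for each element of $s$. For (\ref{hom-1}), let $\mathcal{S}$ consist of the finite subsets of $R \setminus B$, with $g_s$ the inclusion. For (\ref{hom-2}), let $\mathcal{S}$ also contain the finite subsets of each $(R \setminus B) \cup I_u$, with $g_s$ the restriction of the given map.

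To get (\ref{hom-1}) for arbitrary $R$, put a new copy of $\chi^\dagger$ in front of $R$, $I$ and $I'$, and restrict the resulting embedding to $F(I)$.
\end{proof}

When $\pi$ sends $V$ to $V'$, we describe a use of Corollary \ref{hom-cor}(\ref{hom-1}) as \emph{moving $V$ to $V'$ over $R$}. When $\pi$ is a bijection, we also speak of \emph{reordering $I$ over $R$}.

\begin{remark}\label{block}
Let $F$ and $R \subseteq I$ be as in Corollary \ref{hom-cor}(\ref{hom-2}), and let $a$ be a tuple from $F(R + K)$. Let $K_1, K_2 \subseteq I$ be copies of $K$ lying above $R$, both disjoint from $V \subseteq I$. Then the copies of $a$ in $F(R + K_1)$ and in $F(R + K_2)$ have the same type over $F(R \cup V)$. Indeed, we can glue the copying isomorphism to the identity of $F(R \cup V)$.
\end{remark}

We can now find, inside any long sequence, a subsequence that is exactly the sequence of generators of a blueprint.

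\begin{lem}\label{delta-lem}
Let $\chi \ge \LS(\K)^\dagger$ be small and suitable, and let $\xi = \nu^+ < \lambda$, where $\nu^\chi = \nu$. Let $A \subseteq S$ with $|A| \le \chi$, and let $\seq{a_i : i < \xi}$ be tuples from $S$ of length at most $\chi$. Then there are:
\begin{itemize}
\item a set $U \subseteq \xi$ of cardinality $\xi$;
\item well-orders $R$, $L$, $I'$ with $|R| = \chi$, $|L| \le \chi$ and $|I'| = \lambda$;
\item a tuple $a$ from $E(R + L)$;
\item an isomorphism $S \cong E(R + U \times L + I')$ which maps $A$ into $E(R)$ and sends $a_i$, for each $i \in U$, to the copy of $a$ in $E(R + \{i\} \times L)$.
\end{itemize}
\end{lem}
\begin{proof}
Identify $S$ with $E(\lambda)$. Fix a support of $A$ of cardinality $\chi$, and extend it to a support $V_i$ of $a_i$, of the same cardinality. Shrink to a set $U$ on which the $V_i$ form a $\Delta$-system, with root $R$. Reordering $V_i$ over $R$ gives an isomorphism $g_i : E(R + L_i) \to E(V_i)$, for some cardinal $L_i \le \chi$. Since $2^\chi \le \nu$, we may shrink $U$ so that $(L_i, g_i^{-1}(a_i))$ has a constant value $(L, a)$. Let $I' := \lambda \setminus \bigcup_{i \in U} V_i$. Now use Corollary \ref{hom-cor}(\ref{hom-2}) to glue the $g_i$ and a reordering of $R \cup I'$ over $R$.
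\end{proof}

\section{Large models are existentially closed}\label{ec-sec}

We first show that an embedding into $S$ can be replaced by a natural transformation of blueprints.

\begin{lem}\label{straighten}
Let $\chi \ge \LS(\K)^\dagger$ be small and suitable, and let $\xi := (2^{h(\chi)})^+$. Let $F$ be a blueprint of size at most $\chi$, let $f : F(\xi) \to S$ be an embedding, and let $c$ be a tuple from $S$ of length at most $\chi$. There are a blueprint $G$ of size at most $\chi$ and a natural transformation $\eta : F \to G$ such that:
\begin{enumerate}
\item\label{str-1} There is an embedding $j : G(\emptyset) \to S$, with $c$ in its image, such that $j \eta_\emptyset$ is the restriction of $f$ to $F(\emptyset)$.
\item\label{str-2} For each nonempty $J \subseteq \lambda$ with $|J| \le \chi$, there are $J' \subseteq \xi$ with $|J'| \le \chi$ and an isomorphism $G(\lambda) \cong S$ taking $\eta_\lambda[F(J)]$ onto $f[F(J')]$.
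\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma \ref{delta-lem} to $A := f[F(\emptyset)] \cup c$ and $a_i := f(e_i)$, and identify $S$ with $E(R + U \times L + I')$. Since the $a_i$ are distinct, $L \neq \emptyset$. Let $G(I) := E(R + I \times L)$. For finite $s \subseteq U$ we have $f[F(s)] \subseteq G(s)$, so Lemma \ref{extraction}(\ref{extr-2}) gives $\eta$. Then (\ref{str-1}) holds with $j$ the inclusion.

The component $\eta_1$ sends $e$ to $a$. So $\eta_\lambda[F(J)]$ is the closure of the copies of $a$ indexed by $J$. Choose $J' \subseteq U$ of the same order type as $J$, and identify $R + J \times L$ with $R + J' \times L$. Reordering over this common suborder gives the isomorphism in (\ref{str-2}).
\end{proof}

\begin{lem}\label{settled}
Let $N \lea N'$ both be isomorphic to $S$. For each small $A \subseteq N$ and each small tuple $c$ from $N'$, there is $c'$ in $N$ with $c' \equiv_A c$.
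\end{lem}
\begin{proof}
Fix a small suitable $\chi \ge \LS(\K)^\dagger$. In this proof, a \emph{piece} is a submodel of cardinality at most $\chi$. A piece $A$ of a model $N \cong S$ is \emph{settled in $N$} if, for every extension $N' \cong S$ of $N$ and every tuple $c$ from $N'$ of length at most $\chi$, there is $c'$ in $N$ with $c' \equiv_A c$. A piece settled in $N$ is settled in every extension of $N$ isomorphic to $S$, and submodels of settled pieces are settled. As $\chi$ is arbitrary, it is enough to find one copy of $S$ in which every piece is settled.

\medskip
\underline{Claim}: Every small $N \lea S$ has an embedding into $S$ under which the image of each piece of $N$ is settled.

\underline{Proof of Claim}: Let $\nu = \nu^\chi \ge |N|$ be small. Identifying $S$ with $E(\lambda)$, choose a support $R$ of $N$ of cardinality $\nu$, and let $G_0(I) := E(R + I)$. Thus $N \lea G_0(\emptyset)$. We try to extend $G_0$ to a chain $\seq{G_\alpha : \alpha < \nu^+}$ of blueprints of size at most $\nu$, taking colimits at limit stages. We regard $N$ as a submodel of each $G_\alpha(\emptyset)$.

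If every piece of $N$ is settled in $G_\alpha(\lambda)$, we are done. Otherwise there are a piece $A$ of $N$ and a tuple $c$ of length at most $\chi$, in an extension of $G_\alpha(\lambda)$ isomorphic to $S$, whose type over $A$ is not realized in $G_\alpha(\lambda)$. Apply Lemma \ref{straighten}(\ref{str-1}), with $\nu$ in place of $\chi$. We get $G_\alpha \to G_{\alpha+1}$ such that this type is realized in $G_{\alpha+1}(\emptyset)$. Each stage thus treats a new pair consisting of a piece of $N$ and a type over it. There are at most $\nu^\chi \cdot 2^\chi = \nu$ such pairs, so the process stops. This proves the Claim.

\medskip
Now we build a chain of blueprints $\seq{F_\alpha : \alpha \le \chi^+}$, where $F_\alpha$ has size at most $\chi$ for $\alpha < \chi^+$. Start with $F_0 := E$ and take colimits at limit stages. Given $F_\alpha$, let $\xi := (2^{h(\chi)})^+$. The Claim gives an embedding $f : F_\alpha(\xi) \to S$ under which all pieces become settled. Apply Lemma \ref{straighten} to $f$ to get $F_\alpha \to F_{\alpha+1}$. By Lemma \ref{straighten}(\ref{str-2}), the image of $F_\alpha(J)$ is settled in $F_{\alpha+1}(\lambda)$ for every nonempty $J \subseteq \lambda$ with $|J| \le \chi$. It is then settled in $F_{\chi^+}(\lambda) \cong S$.

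Since $\mu \le \chi$, every piece of $F_{\chi^+}(\lambda)$ is contained in the image of such an $F_\alpha(J)$, and so is settled.
\end{proof}

\begin{thm}\label{ec-thm}
Let $X \lea Y$ with $|X| \ge \theta$. For each small $A \subseteq X$ and each small tuple $c$ from $Y$, there is $c'$ in $X$ with $c' \equiv_A c$.
\end{thm}
\begin{proof}
Let $\chi \ge \LS(\K)^\dagger$ be a small suitable cardinal bounding $|A|$ and the length of $c$. Let $\xi := (2^\chi)^+$, and pick distinct $\seq{x_i : i < \xi}$ in $X$. By Lemma \ref{embed-lem}, we may regard $\cl(A \cup c \cup \{x_i : i < \xi\})$ as a submodel of $S$. By Lemma \ref{delta-lem}, we may write $S = E(R + U \times L + I')$, where $A \cup c \subseteq E(R)$ and the $x_i$, $i \in U$, are copies of one element $x \in E(R + L)$.

Let $G$ be the blueprint generated by $x$ together with an enumeration of $A$. Both $G(\lambda)$ and its extension $E(R + \lambda \times L)$ are isomorphic to $S$. By Lemma \ref{settled}, there is $c'$ in $G(\lambda)$ with $c' \equiv_A c$. It has a support $J$ with $|J| \le \chi$. An order embedding of $J$ into $U$ induces an embedding $G(J) \to G(U)$ that fixes $A$. Since $G(U) = \cl(A \cup \{x_i : i \in U\})$ is a submodel of $X$, the image of $c'$ is as required.
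\end{proof}

\section{Types over presented models}\label{types-sec}

\begin{defin}
A model $X$ is \emph{presented} if it is isomorphic to $F(I)$, for a small blueprint $F$ and a well-order $I$ with $|I| \ge \theta$. A \emph{small extension} of $X$ is an extension of the form $\cl(X c)$, with $c$ a small tuple.
\end{defin}

\begin{remark}\label{absorb}
Let $F$ be a small blueprint, let $R \neq \emptyset$ and $K$ be small, and let $c$ be a small tuple from $F(R + K)$. Let $G$ be the blueprint generated by the tuple from $F(R + K + 1)$ that consists of an enumeration of $F(R)$, the tuple $c$, and the last generator. Then $G$ is small, and for $I_1 \neq \emptyset$ we have
$$
G(I_1) = \cl(F(R + I_1) \cup c) \lea F(R + K + I_1).
$$
\end{remark}

\begin{thm}\label{ext-thm}
Let $X = F(I)$ be presented, and let $\cl(X c)$ be a small extension.
\begin{enumerate}
\item\label{ext-1} $\cl(X c)$ embeds over $X$ into $F(I + K)$, for some small ordinal $K$.
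\item\label{ext-2} $\cl(X c)$ is presented.
\item\label{ext-3} Let $\chi_0$ be the size of $F$, and let $\chi \ge \chi_0^\dagger$ be a small suitable cardinal bounding the length of $c$. Let $c'$ be a tuple in an extension of $X$. If $c \equiv_D c'$ for all $D \subseteq X$ with $|D| \le 2^{\chi^\dagger}$, then $c \equiv_X c'$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\chi$ as in (\ref{ext-3}), and let $\nu := 2^{\chi^\dagger}$ and $K := \chi$. Note that $\nu^\chi = \nu$.

\medskip
\underline{Claim 1}: There is $c^*$ in $F(I + K)$ such that $c^* \equiv_{F(J)} c$ for all $J \subseteq I$ with $|J| \le \nu$.

\underline{Proof of Claim 1}: Suppose not. For each tuple $c^*$ of the right length, choose a counterexample $J(c^*)$. Taking the union of a chain of length $\chi^+$, we find $J \subseteq I$ of cardinality $\nu$ such that $J(c^*) \subseteq J$ for all $c^*$ from $F(J + K)$. By Theorem \ref{ec-thm}, there is $x$ in $X$ with $x \equiv_{F(J)} c$. Let $V$ be a support of $x$ with $|V| \le \chi$, and move $V \setminus J$ into $K$ over $J$. The image $c^*$ of $x$ lies in $F(J + K)$, and $c^* \equiv_{F(J)} c$. This contradicts $J(c^*) \subseteq J$.

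\medskip
\underline{Claim 2}: If $c^*$ is as in Claim 1, then $c^* \equiv_X c$.

\underline{Proof of Claim 2}: Choose $R \subseteq I$ of cardinality $\chi$ with $c^*$ in $F(R + K)$. Reordering over $R + K$, we may assume that $X = F(R + I_1) \lea F(R + K + I_1)$. Let $G$ be the blueprint of Remark \ref{absorb} for $c^*$, which has size at most $\chi$. Its generators are the tuples $r c^* e_i$, $i \in I_1$, where $r$ enumerates $F(R)$. By the choice of $c^*$, Theorem \ref{gluing} applies to $G$, with $\kappa := \chi^\dagger$, and to the tuples $r c e_i$. We obtain an embedding
$$
g : \cl(X c^*) \to \cl(X c)
$$
which sends $c^*$ to $c$, and fixes $F(R)$ and the generators of $X$ pointwise.

The restriction $\sigma$ of $g$ to $X$ is an automorphism of $X$. By Corollary \ref{hom-cor}(\ref{hom-2}), $\sigma$ and the identity of $F(R + K)$ extend to an automorphism $\hat\sigma$ of $F(R + K + I_1)$. This fixes $c^*$ and preserves $\cl(X c^*)$. So $g \hat\sigma^{-1}$ is the identity on $X$ and sends $c^*$ to $c$.

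\medskip
The two claims prove (\ref{ext-1}), and (\ref{ext-2}) holds because $\cl(X c) \cong G(I_1)$. In the situation of (\ref{ext-3}), the same $c^*$ satisfies Claim 1 for $c'$. Hence $c \equiv_X c^* \equiv_X c'$.
\end{proof}

\begin{defin}
Let $X \lea Y$, and let $c$ be a small tuple in an extension of $Y$. We say that $c$ is \emph{free from $Y$ over $X$} if for every small $D \subseteq Y$ there is $x$ in $X$ with $x \equiv_D c$.
\end{defin}

\begin{example}\label{free-ex}
Let $F(I)$ be presented, and let $K$, $K'$ be disjoint sets of new indices in a well-order extending $I$. Then every small tuple $c$ from $F(I \cup K)$ is free from $F(I \cup K')$ over $F(I)$. Indeed, given $D$, let $V$ be the union of small supports of $c$ and $D$, contained in $I \cup K$ and $I \cup K'$ respectively. Then move $V \cap K$ into $I \setminus V$ over $V \setminus K$.
\end{example}

\begin{lem}\label{free-lem}
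Let $X$ be presented and let $Y$ be a small extension of $X$.
\begin{enumerate}
\item\label{free-exist} (Existence) For every small extension $\cl(X c)$, there is $c' \equiv_X c$ in an extension of $Y$ which is free from $Y$ over $X$.
\item\label{free-uniq} (Uniqueness) Let $c$ and $c'$ be small tuples, each in some extension of $Y$. If both are free from $Y$ over $X$ and $c \equiv_X c'$, then $c \equiv_Y c'$.
\item\label{free-lc} (Local character) Let $\chi$ be small and suitable. Suppose that $Y = X_{\chi^+}$, where $X_\alpha := \cl(X \cup \{b_\beta : \beta < \alpha\})$. Every tuple $c$ of length at most $\chi$ in an extension of $Y$ is free from $Y$ over $X_\alpha$, for some $\alpha < \chi^+$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $X = F(I)$. By Theorem \ref{ext-thm}(\ref{ext-1}), we may assume that $Y \lea F(I + K)$ with $K$ small.
\begin{enumerate}
\item Embed $\cl(X c)$ into $F(I + K')$ over $X$, and apply Example \ref{free-ex} inside $F(I + K + K')$.

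\item Since $Y$ is presented, by Theorem \ref{ext-thm}(\ref{ext-3}) it suffices to show that $c d \equiv c' d$ for each small tuple $d$ from $Y$. Take a small $R \subseteq I$ with $d$ in $F(R + K)$. Take a small $R' \subseteq I \setminus R$ whose cardinality exceeds $\mu$, $|K|$ and the length of $c$. Let $W := F(R \cup R')$.

By freeness there are $x$ and $x'$ in $X$ with $x \equiv_{W d} c$ and $x' \equiv_{W d} c'$. Then $x \equiv_W x'$. Let $V \subseteq I$ be a support of $x x'$ with $|V| < |R'|$, and move $K$ into $R' \setminus V$ over $R \cup V$. This fixes $x$ and $x'$, and sends $d$ to a tuple $d'$ from $W$. Hence
$$
c d \equiv x d \equiv x d' \equiv x' d' \equiv x' d \equiv c' d.
$$

\item After reordering, we may assume that $X = F(R + I_1)$, where $R \neq \emptyset$ is small and all the $b_\beta$ lie in $F(R + K)$. Let $G_\alpha$ be the blueprint of Remark \ref{absorb} for $\seq{b_\beta : \beta < \alpha}$, and let $G := G_{\chi^+}$. Then $X_\alpha = G_\alpha(I_1)$ and $Y = G(I_1)$. By Theorem \ref{ext-thm}(\ref{ext-1}), we may assume that $c$ lies in $G(I_1 + K')$, with $K'$ small. Since $\mu \le \chi$, it lies in $G_\alpha(V + K')$ for some $\alpha < \chi^+$ and some small nonempty $V \subseteq I_1$.

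Given a small $D \subseteq Y$, enlarge $V$ so that $D \subseteq G(V)$. Working with the blueprint $G$, move $K'$ into $I_1 \setminus V$ over $V$. This fixes $D$. It sends generators of $G$ to generators of $G$, so it maps $G_\alpha(V + K')$ into $G_\alpha(I_1) = X_\alpha$. The image of $c$ is the required tuple. \qedhere
\end{enumerate}
\end{proof}

\section{Unidimensionality and bases}\label{bases-sec}

An uncountably categorical first-order theory has no pair of orthogonal nonalgebraic types. Here is the analogous statement.

\begin{thm}\label{unidim}
Let $X$ be presented, and let $\cl(X b)$ and $\cl(X c)$ be proper small extensions of $X$. Then there is $c' \equiv_X c$, in an extension of $\cl(X b)$, which is not free from $\cl(X b)$ over $X$.
\end{thm}
\begin{proof}
Suppose not. By Lemma \ref{free-lem}(\ref{free-uniq}), we then have:
\begin{itemize}
\item[$(*)$] All pairs $c' b'$ in extensions of $X$ such that $c' \equiv_X c$ and $b' \equiv_X b$ have the same type over $X$.
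\end{itemize}

We begin by arranging many copies of $b$ and $c$ in one model. Write $X = F(I)$, and let $\chi_0$ be the size of $F$. By Theorem \ref{ext-thm}(\ref{ext-1}), we may assume that $c$ lies in $F(R + K)$ and $b$ lies in $F(R + L)$, inside $F(I + K + L)$. Here $R \subseteq I$, and $K$ and $L$ are small and nonempty. Enlarging $R$, we may assume that $\chi := |R|$ is small and suitable, that $\chi \ge \chi_0^\dagger$, and that $\chi$ bounds $|K|$, $|L|$ and the lengths of $b$ and $c$. Let
$$
\nu := 2^{\chi^\dagger}, \qquad \xi := \nu^+, \qquad \kappa := \xi^\dagger,
$$
and let $I_2$ be a well-order of cardinality $|I|$. We work in
$$
W := F(R + (\xi + 1) \times K + \lambda \times L + I_2).
$$
For $i \le \xi$, let $c_i$ be the copy of $c$ on the block $\{i\} \times K$. For $j < \lambda$, let $b_j$ be the copy of $b$ on the block $\{j\} \times L$. Identify $R + K + L$ with $R + \{\xi\} \times K + \{\kappa\} \times L$. Reordering over this set, we may assume that
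$$
I = R + \xi \times K + \kappa \times L + I_2, \qquad c = c_\xi, \qquad b = b_\kappa.
$$
Let $\Lambda := \lambda \setminus \kappa$. Then $b_j \equiv_X b$ for $j \in \Lambda$, while $c_i$ and $b_j$ lie in $X$ for $i < \xi$ and $j < \kappa$. The $b_j$ are distinct: if two were equal then by functoriality all would be, and $b$ would lie in $X$. For finite $s \subseteq \Lambda$, let $Z_s := \cl(X \cup \bigcup_{j \in s} b_j)$.

\medskip
\underline{Claim 1}: If $c^*$ lies in an extension of $Z_s$ and $c^* \equiv_X c$, then $c^* \equiv_{Z_s} c$.

\underline{Proof of Claim 1}: We use induction on $|s|$, the case $s = \emptyset$ being trivial. Assume the claim for $s$, let $j \in \Lambda \setminus s$, and let $c^* \equiv_X c$ lie in an extension of $Z_{s \cup \{j\}}$. Put $X' := F(I \cup (s \times L))$, which is a small extension of the presented model $Z_s$. Reordering over $R \cup (\{\xi\} \times K) \cup (\{j\} \times L)$ gives an isomorphism which takes $X'$ onto $X$ and fixes $c$ and $b_j$. So $(*)$ holds with $X'$, $c$, $b_j$ in place of $X$, $c$, $b$.

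By Lemma \ref{free-lem}(\ref{free-exist}), there is $\tilde c \tilde b \equiv_{Z_s} c^* b_j$ which is free from $X'$ over $Z_s$. By Example \ref{free-ex}, $c$ and $b_j$ are free from $X'$ over $X$, hence over $Z_s$. We have $\tilde b \equiv_{Z_s} b_j$, and $\tilde c \equiv_{Z_s} c$ by the induction hypothesis. Uniqueness gives $\tilde b \equiv_{X'} b_j$ and $\tilde c \equiv_{X'} c$. By $(*)$ for $X'$ we get $\tilde c \tilde b \equiv_{X'} c b_j$, and so $c^* b_j \equiv_{Z_s} c b_j$.

A witnessing isomorphism fixes $X$ and maps $Z_{s \cup \{j\}}$ onto itself. Since $c$ is free from $Z_{s \cup \{j\}}$ over $X$, so is $c^*$. One more use of uniqueness gives $c^* \equiv_{Z_{s \cup \{j\}}} c$.

\medskip
Now let $R_1 := R + \xi \times K$ and $Z := \cl(F(R_1) \cup \bigcup_{j \in \Lambda} b_j)$.

\medskip
\underline{Claim 2}: There is $c^*$ in $Z$ with $c^* \equiv_X c$.

\underline{Proof of Claim 2}: By Remark \ref{derived}(\ref{derived-2}), $Z$ is the value at $\Lambda$ of a small blueprint, so $Z \cong S$. Apply Lemma \ref{delta-lem} to $\seq{c_i : i < \xi}$. We may write $Z = E(R' + U \times L' + I')$, where the $c_i$, $i \in U$, are copies of one tuple from $E(R' + L')$. The submodel $F(R_1)$ has a small support in this presentation. Choose a copy of $L'$ in $I'$ disjoint from that support, and let $c^*$ be the corresponding copy of the tuple.

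Let $D \subseteq F(R_1)$ with $|D| \le \nu$. By Remark \ref{block}, applied to $E$, we have $c^* \equiv_D c_i$ for all but at most $\nu$ indices $i \in U$. By the same remark, applied to $F$, we have $c \equiv_D c_i$ for all but at most $\nu$ indices $i < \xi$. Hence $c^* \equiv_D c$.

Next, let $d$ be any tuple from $X$ of length at most $\nu$, with support $V \subseteq I$, $|V| \le \nu$. Let $V_0 \subseteq R_1 \cup (\{\xi\} \times K) \cup (\Lambda \times L)$ be a support of $c c^*$ in $W$ with $|V_0| \le \chi$. As $|R_1| > \nu$, we can move $V \setminus R_1$ into $R_1$ over $V_0 \cup (V \cap R_1)$. This fixes $c$ and $c^*$, and sends $d$ to a tuple $d'$ from $F(R_1)$. So $c^* d \equiv c^* d' \equiv c d' \equiv c d$. By Theorem \ref{ext-thm}(\ref{ext-3}), $c^* \equiv_X c$.

\medskip
We can now reach a contradiction. Let $r$ enumerate $F(R_1)$. The tuples $r c b_j$, $j < \lambda$, are the generators of $G(\lambda)$, for a blueprint $G$ of size at most $\xi$. By Claim 1, for each finite $s \subseteq \Lambda$,
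$$
\seq{r c b_j : j \in \kappa \cup s} \equiv \seq{r c^* b_j : j \in \kappa \cup s}.
$$
Theorem \ref{gluing}, with $B := \kappa$, gives an embedding $g : G(\lambda) \to W$ which fixes $r$ and every $b_j$, and sends $c$ to $c^*$. Then $g[Z] = Z$. Since $g(c) = c^*$ lies in $Z$, so does $c$.

Thus $c$ lies in $F(R_1 \cup (\Lambda \times L))$. Move $\{\xi\} \times K$ into $I_2$ over $R_1 \cup (\Lambda \times L)$. This fixes $c$, and it also sends $c$ into $X$. So $\cl(X c) = X$, a contradiction.
\end{proof}

\begin{thm}\label{saturation}
Let $X \lea M$, where $X$ is presented and $M$ is not a small extension of $X$. Then every small extension $\cl(X c)$ embeds into $M$ over $X$.
\end{thm}
\begin{proof}
Suppose not. Let $\chi$ be a small suitable cardinal bounding the length of $c$. Choose elements $\seq{b_\alpha : \alpha < \chi^+}$ of $M$ such that $b_\alpha \notin X_\alpha := \cl(X \cup \{b_\beta : \beta < \alpha\})$. Each $X_\alpha$ is presented. We build a chain of models $\seq{Y_\alpha : \alpha \le \chi^+}$, starting from $Y_0 := \cl(X c)$, such that:
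\begin{enumerate}
\item $X_\alpha \lea Y_\alpha = \cl(X_\alpha c)$.
\item In $Y_{\alpha+1}$, the tuple $c$ is not free from $X_{\alpha+1}$ over $X_\alpha$.
\end{enumerate}

\underline{This is possible}: At a limit $\delta$, let $Y_\delta$ be the colimit. It contains $X_\delta$ by Lemma \ref{colim-lem}. Given $Y_\alpha$, note that $Y_\alpha \neq X_\alpha$, since otherwise $Y_0$ would embed into $M$ over $X$. By Theorem \ref{unidim}, there is $c' \equiv_{X_\alpha} c$ in an extension of $X_{\alpha+1}$ which is not free from $X_{\alpha+1}$ over $X_\alpha$. Let $Y_{\alpha+1} := \cl(X_{\alpha+1} c')$, and identify $Y_\alpha$ with $\cl(X_\alpha c')$.

\underline{This is enough}: In $Y_{\chi^+}$, there is no $\alpha < \chi^+$ such that $c$ is free from $X_{\chi^+}$ over $X_\alpha$. This contradicts Lemma \ref{free-lem}(\ref{free-lc}).
\end{proof}

\begin{defin}\label{basis-def}
A \emph{basis} of a model $M$ is the image of $\{e_i : i \in I\}$ under an isomorphism $E(I) \cong M$, where $I$ is a nonempty well-order and $E$ is the blueprint fixed in Hypothesis \ref{cat-hyp}.
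\end{defin}

\begin{thm}\label{basis-thm}
Every model $M$ with $\|M\| \ge \theta^\dagger$ has a basis.
\end{thm}
\begin{proof}
We first embed $E(\theta)$ into $M$. Let $\xi := (2^\theta)^+$, and pick distinct $\seq{x_i : i < \xi}$ in $M$. Since $h(\xi) < \theta^\dagger$, their closure embeds into $S$ by Lemma \ref{embed-lem}. By Lemma \ref{delta-lem} and Remark \ref{derived}(\ref{derived-2}), there are a small blueprint $G$ and $U \subseteq \xi$ of cardinality $\xi$ such that $\cl(\{x_i : i \in U\}) \cong G(U)$. Now $E(\theta) \lea E(\lambda) \cong G(\lambda)$, so $E(\theta)$ embeds into $G(V)$ for some $V \subseteq \lambda$ with $|V| \le \theta$. Since $V$ embeds into $U$, the model $E(\theta)$ embeds into $M$.

Let $\lambda' := \|M\|$, and let $\{m_\alpha : \alpha < \lambda'\}$ generate $M$. We build a continuous chain of end extensions of well-orders $\seq{I_\alpha : \alpha \le \lambda'}$, with $I_0 = \theta$, and an increasing chain of embeddings $f_\alpha : E(I_\alpha) \to M$, such that:
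\begin{enumerate}
\item $|I_\alpha| \le \theta + |\alpha|$.
\item $m_\alpha$ is in the image of $f_{\alpha+1}$.
\end{enumerate}

\underline{This is possible}: We have just found $f_0$, and at limit stages we take colimits. Given $f_\alpha$ with $\alpha < \lambda'$, identify $E(I_\alpha)$ with its image, and let $X := \cl(E(I_\alpha) \cup \{m_\alpha\})$. By Theorem \ref{ext-thm}, $X$ is presented and embeds over $E(I_\alpha)$ into $E(I_\alpha + K)$, for some small $K$. Via this embedding, $E(I_\alpha + K)$ is a small extension of $X$. The model $M$ is not a small extension of $X$, since $\theta + |\alpha| < \lambda'$. By Theorem \ref{saturation}, there is an embedding $f_{\alpha+1} : E(I_\alpha + K) \to M$ over $X$. Let $I_{\alpha+1} := I_\alpha + K$.

\underline{This is enough}: The image of $f_{\lambda'}$ is a submodel containing every $m_\alpha$, so $f_{\lambda'}$ is an isomorphism.
\end{proof}

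\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $\lambda' \ge \theta^\dagger$. By Lemma \ref{size-lem} and Fact \ref{cl-fact}, $E(\lambda')$ has internal size $\lambda'$. By Theorem \ref{basis-thm}, every model of internal size $\lambda'$ has a basis, and by Lemma \ref{size-lem} the basis has cardinality $\lambda'$. Bijections between bases extend to isomorphisms by Corollary \ref{hom-cor}(\ref{hom-1}). This proves (1) and (2).

For (3), note that $E(I)$ has the proper extension $E(I + 1)$. Since $\theta^\dagger$ is a strong limit, $\|X\| \ge \theta^\dagger$ is equivalent to $|X| \ge \theta^\dagger$, so this condition passes to extensions. Every such $X$ is presented. By Lemma \ref{free-lem}(\ref{free-exist}), any two extensions of $X$ that are each generated by one new element can be amalgamated over $X$. An arbitrary extension is the colimit of a continuous chain of such one-element extensions. Transfinite induction along this chain, with colimits at limit stages, amalgamates a one-element extension with an arbitrary extension. A second such induction amalgamates two arbitrary extensions.
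\end{proof}

\section{Consequences and examples}\label{examples-sec}

We now drop the standing hypotheses. Theorem \ref{main-thm} has a formulation that does not mention structures.

\begin{cor}\label{categ-cor}
Let $\mathcal{K}$ be an accessible category with wide pullbacks and directed colimits, all of whose morphisms are monomorphisms. There is a cardinal $\lambda_0$ such that $\mathcal{K}$ is categorical either in every internal size $\lambda \ge \lambda_0$ or in none.
\end{cor}
\begin{proof}
By \cite[5.7]{multipres}, an accessible category with wide pullbacks whose morphisms are monomorphisms is equivalent to a $\mu$-AEC admitting intersections, for some $\mu$. Equivalences preserve directed colimits and internal sizes, so Theorem \ref{main-thm} applies.
\end{proof}

Metric AECs \cite{hh} are classes of complete metric structures that satisfy the axioms for AECs, with unions replaced by their completions and cardinality replaced by density character.

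\begin{cor}\label{metric-cor}
Let $\K$ be a metric AEC admitting intersections, with L\"owenheim--Skolem number $\chi$. Let $\theta$ be the supremum of $\chi^\dagger, \chi^{\dagger\dagger}, \ldots$. If $\K$ is categorical in some density character $\lambda \ge \theta^\dagger$, then it is categorical in every density character $\lambda' \ge \theta^\dagger$, and its models of density character at least $\theta^\dagger$ have amalgamation.
\end{cor}
\begin{proof}
An $\aleph_1$-directed union of complete spaces is complete. So $\K$ is an $\aleph_1$-AEC, whose L\"owenheim--Skolem--Tarski number is at most $\chi^{\aleph_0}$ (see \cite{muaec}). Its directed colimits are the completions of unions (see \cite{lr-metric}). A dense subset of a model generates it, and $\cl(A)$ has density character at most $|A| + \chi$. Hence, above $\chi$, the density character of $M$ equals $\|M\|$. Apply Theorem \ref{main-thm}.
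\end{proof}

\begin{example}
Consider any class of Banach spaces that is closed under linear isometries, closed subspaces, and completions of directed unions. Ordered by inclusion, it is a metric AEC admitting intersections. By Corollary \ref{metric-cor}, it is categorical in all density characters above a threshold or in none, and the threshold does not depend on the class. The same holds for Banach lattices and for $C^*$-algebras, with closed sublattices and closed $*$-subalgebras in place of subspaces. Such a class need not be closed under ultraproducts.
\end{example}

We end with the case left open here. Intersections enter our proof in two ways. They make a blueprint the closure of its generators, which is what Theorem \ref{gluing} and Lemma \ref{straighten} rely on. They also provide the least extensions $\cl(X c)$ used in Section \ref{bases-sec}.

\begin{question}
Can the hypothesis that $\K$ admits intersections be removed from Theorem \ref{main-thm}(1), still in ZFC?
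\end{question}

\begin{thebibliography}{BGLRV16}

\bibitem[BHHKK14]{bhhkk} M. Bays, B. Hart, T. Hyttinen, M. Kes\"al\"a, and J. Kirby, \emph{Quasiminimal structures and excellence}, Bull. Lond. Math. Soc. \textbf{46} (2014), 155--163.

\bibitem[BR12]{br} T. Beke and J. Rosick\'y, \emph{Abstract elementary classes and accessible categories}, Ann. Pure Appl. Logic \textbf{163} (2012), 2008--2017.

\bibitem[BY05]{by} I. Ben Yaacov, \emph{Uncountable dense categoricity in cats}, J. Symb. Log. \textbf{70} (2005), 829--860.

\bibitem[BGLRV16]{muaec} W. Boney, R. Grossberg, M. Lieberman, J. Rosick\'y, and S. Vasey, \emph{$\mu$-Abstract elementary classes and other generalizations}, J. Pure Appl. Algebra \textbf{220} (2016), 3048--3066.

\bibitem[BV15]{bv} W. Boney and S. Vasey, \emph{Categoricity and infinitary logics}, preprint, arXiv:1508.03316.

\bibitem[Esp19]{esp1} C. Esp\'indola, \emph{A proof of Shelah's eventual categoricity conjecture and an extension to accessible categories with directed colimits}, preprint, arXiv:1906.09169.

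\bibitem[Esp23]{esp2} C. Esp\'indola, \emph{A complete classification of categoricity spectra of accessible categories with directed colimits}, preprint, arXiv:2301.13167.

\bibitem[HH09]{hh} \AA. Hirvonen and T. Hyttinen, \emph{Categoricity in homogeneous complete metric spaces}, Arch. Math. Logic \textbf{48} (2009), 269--322.

\bibitem[HK18]{hk} T. Hyttinen and K. Kangas, \emph{Categoricity and universal classes}, Math. Log. Q. \textbf{64} (2018), 464--477.

\bibitem[LR16]{lr-class} M. Lieberman and J. Rosick\'y, \emph{Classification theory for accessible categories}, J. Symb. Log. \textbf{81} (2016), 151--165.

\bibitem[LR17]{lr-metric} M. Lieberman and J. Rosick\'y, \emph{Metric abstract elementary classes as accessible categories}, J. Symb. Log. \textbf{82} (2017), 1022--1040.

\bibitem[LRV19a]{internal} M. Lieberman, J. Rosick\'y, and S. Vasey, \emph{Internal sizes in $\mu$-abstract elementary classes}, J. Pure Appl. Algebra \textbf{223} (2019), 4560--4582; arXiv:1708.06782.

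\bibitem[LRV19b]{multipres} M. Lieberman, J. Rosick\'y, and S. Vasey, \emph{Universal abstract elementary classes and locally multipresentable categories}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1283--1298.

\bibitem[LRV23]{notconcrete} M. Lieberman, J. Rosick\'y, and S. Vasey, \emph{Hilbert spaces and $C^*$-algebras are not finitely concrete}, J. Pure Appl. Algebra \textbf{227} (2023).

\bibitem[MP89]{mp} M. Makkai and R. Par\'e, \emph{Accessible categories: the foundations of categorical model theory}, Contemporary Mathematics, vol.~104, American Mathematical Society, 1989.

\bibitem[MS90]{makkai-shelah} M. Makkai and S. Shelah, \emph{Categoricity of theories in $L_{\kappa\omega}$, with $\kappa$ a compact cardinal}, Ann. Pure Appl. Logic \textbf{47} (1990), 41--97.

\bibitem[Mor65]{morley} M. Morley, \emph{Categoricity in power}, Trans. Amer. Math. Soc. \textbf{114} (1965), 514--538.

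\bibitem[Ope26]{openai} OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[She09]{shelah-book} S. Shelah, \emph{Classification theory for abstract elementary classes}, Studies in Logic, vol.~18, College Publications, 2009.

\bibitem[SU11]{shus} S. Shelah and A. Usvyatsov, \emph{Model theoretic stability and categoricity for complete metric spaces}, Israel J. Math. \textbf{182} (2011), 157--198.

\bibitem[SV18]{multidim} S. Shelah and S. Vasey, \emph{Categoricity and multidimensional diagrams}, arXiv:1805.06291.

\bibitem[Vas17a]{univ1} S. Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: part I}, Ann. Pure Appl. Logic \textbf{168} (2017), 1609--1642.

\bibitem[Vas17b]{univ2} S. Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: part II}, Selecta Math. (N.S.) \textbf{23} (2017), 1469--1506.

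\bibitem[Zil05]{zilber} B. Zilber, \emph{A categoricity theorem for quasi-minimal excellent classes}, Logic and its applications, Contemporary Mathematics, vol.~380, American Mathematical Society, 2005, pp.~297--306.

\end{thebibliography}

\end{document}
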